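\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\At}{At}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Isomorphisms between Kummer surfaces]{Isomorphisms between some Kummer surfaces and applications to undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
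\subjclass[2020]{Primary: 03B25; Secondary: 14J28, 14K02, 11G15, 11U05}

\begin{abstract}
A product Kummer surface is the K3 surface $\Km(E_1\times E_2)$ attached to two elliptic curves. Isomorphism of two such surfaces is a relation between four $j$-invariants. We prove that the first-order theory of this relation is undecidable. By contrast, Scanlon showed that the complex field with a predicate for the singular moduli is decidable. We then add to the complex field the relation of unpolarized isomorphism between principally polarized Abelian varieties of dimension $g$. The resulting theory is undecidable for $g\geq2$, and equivalent to true arithmetic for $g\geq3$. We do not settle the decision problem for $\CC(t)$, but we show that this field is undecidable if one of these relations is definable in it.
\end{abstract}

\maketitle

\section{Introduction}

To two complex elliptic curves $E_1,E_2$ one attaches the Kummer surface $\Km(E_1\times E_2)$. It determines the two curves when they are not isogenous. There are two classical ways in which this fails for isogenous curves. If $C,C'$ are finite subgroups of coprime orders of an elliptic curve $E$, then
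\[
E\times E/(C+C')\simeq E/C\times E/C'.
\]
If $\mathfrak a,\mathfrak b$ are non-zero ideals in the ring of integers $\OO$ of an imaginary quadratic field, then
\[
\CC/\OO\times\CC/\mathfrak{ab}\simeq\CC/\mathfrak a\times\CC/\mathfrak b.
\]
We identify an elliptic curve with its $j$-invariant and define $R\subset\CC^4$ by
\[
R(E_1,E_2,E_3,E_4)\iff\Km(E_1\times E_2)\simeq\Km(E_3\times E_4).
\]

Relations of this kind are of interest because of the longstanding question whether the first-order theory of $\CC(t)$ is decidable. Pheidas publicized the following strategy, whose history is told in \cite{Sc}. The set $\mathrm{CM}$ of singular moduli and the isogeny relation are definable in $\CC(t)$, so it would be enough to show that one of them makes the field $\CC$ undecidable. Scanlon \cite{Sc} proved, using an effective form of the Andr\'e--Oort theorem, that $(\CC,+,\cdot,\mathrm{CM})$ is in fact stable and decidable. Dembner and Franklin \cite{DF}, and independently Conant, Freitag, Terry and Ye \cite{CFTY}, used isogenies of curves with a marked torsion point to obtain the strict order property for $\CC(t)$. Their results do not give undecidability.

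These works leave open whether any natural modular relation between elliptic curves makes $\CC$ undecidable. We have not seen the question stated separately, but it is the part of Pheidas' strategy that concerns $\CC$. We answer it as follows.

\begin{thm}\label{thm:main1}
There are fixed formulas which interpret in $(\CC,R)$, with three parameters, every finite graph. The first-order theory of $(\CC,R)$ is therefore undecidable, and so is the theory of $(\CC,+,\cdot,R)$.
\end{thm}

Let $\cA_g$ be the coarse moduli space of principally polarized Abelian varieties of dimension $g$. It is a variety over $\QQ$, so a relation on $\cA_g(\CC)$ may be viewed, in affine charts, as a finite set of relations on $\CC$. Let $\Iso_g$ be the relation which holds between two points when the underlying Abelian varieties are isomorphic, the polarizations being ignored. For $g=1$ it is equality, and the resulting theory is decidable.

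\begin{thm}\label{thm:main2}
The theory of $(\CC,+,\cdot,\Iso_g)$ is undecidable for $g\geq2$. For $g\geq3$ this structure interprets $(\NN,+,\cdot)$ without parameters, and its theory is many-one equivalent to the theory of $(\NN,+,\cdot)$.
\end{thm}

For the field of rational functions we get:

\begin{cor}\label{cor:main3}
If $R$, or $\Iso_g$ for some $g\geq2$, is definable with parameters in $\CC(t)$, then the theory of the field $\CC(t)$ is undecidable.
\end{cor}

We do not know whether these relations are definable in $\CC(t)$. \emph{The decision problem for $\CC(t)$ is thus not solved here.} Theorems \ref{thm:main1} and \ref{thm:main2} are unconditional.

Several classical ideas enter the proofs. The link between products of elliptic curves and class groups is due to Shioda and Mitani \cite{SM}; Poonen \cite{Po} used a link of the same kind to find zero divisors in the Grothendieck ring of varieties. Class groups of large $4$-rank are produced as in the work of R\'edei and Reichardt \cite{RR}. The gluing of elliptic curves along torsion points is that of Frey and Kani \cite{FK}. The realization of arbitrary finite patterns by Legendre symbols is well known, see e.g. \cite{Ca}.

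In Section \ref{sec:products} we recall when two products of elliptic curves are isomorphic. In Section \ref{sec:graphs} we encode finite graphs in ring class groups and prove Theorem \ref{thm:main1}. In Section \ref{sec:threefolds} we determine when an elliptic factor of an Abelian threefold can be exchanged for another one while keeping a principally polarized complement. This leads to Theorem \ref{thm:main2}. The paper ends with the proof of Corollary \ref{cor:main3}.

\section{Products of two elliptic curves and their Kummer surfaces}\label{sec:products}

\subsection{The Kummer surface determines the product}

The next lemma is known (compare \cite{HLOY}); we include the short argument.

\begin{lem}\label{lem:kummer}
One has $R(E_1,E_2,E_3,E_4)$ if and only if $E_1\times E_2\simeq E_3\times E_4$.
\end{lem}

\begin{proof}
Put $A=E_1\times E_2$ and $B=E_3\times E_4$, and suppose $\Km(A)\simeq\Km(B)$. The transcendental lattice of $\Km(A)$ is $T_A(2)$ by \cite{Ni1}, so there is a Hodge isometry $T_A\to T_B$.

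Let $\rho\geq2$ be the Picard number of $A$. The lattice $\NS(A)$ contains a hyperbolic plane $U$, hence the discriminant group of $T_A$ is generated by $\rho-2$ elements. The signature of $T_A$ is $(2,4-\rho)$. By \cite[Theorem 1.14.4]{Ni2}, the primitive embedding of $T_A$ in $U^{\oplus3}$ is unique up to isometry. Our isometry therefore extends to a Hodge isometry $H^2(A,\ZZ)\to H^2(B,\ZZ)$. By Shioda's Torelli theorem \cite{Sh}, $B$ is isomorphic to $A$ or to its dual, and $A$ is self-dual. The converse is clear.
\end{proof}

For two elliptic curves $e,x$ we put
\[
D(e,x)=\{z\in\CC\mid\exists w\ R(e,x,z,w)\}.
\]
By Lemma \ref{lem:kummer}, this is the set of elliptic curves which are direct factors of $e\times x$. If $e$ and $x$ are not isogenous, then $D(e,x)=\{e,x\}$.

\subsection{Curves without complex multiplication}\label{subsec:nonCM}

Let $e$ be a curve without complex multiplication and let $x$ be isogenous to $e$. The group $\Hom(e,x)$ is infinite cyclic, and its two generators are the isogenies with cyclic kernel. Thus $x=e/C$ for a unique finite cyclic subgroup $C$. We put $\delta(e,x)=|C|$. The composites $e\to x\to e$ form the ideal $\delta(e,x)\ZZ$ of $\operatorname{End}(e)=\ZZ$.

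\begin{lem}\label{lem:nonCM}
Let $x=e/C$ with $C$ cyclic of order $m$. Then
\[
D(e,x)=\{e/C[d]\ :\ d\mid m,\ \gcd(d,m/d)=1\}.
\]
\end{lem}

\begin{proof}
An elliptic direct factor $z$ of $e\times x$ is isogenous to $e$. A curve $z$ isogenous to $e$ is a direct factor exactly when its identity factors through $e\times x$, that is, when $d=\delta(e,z)$ and $d'=\delta(z,x)$ are coprime. In that case the composite of the cyclic isogenies $e\to z\to x$ is cyclic, so its kernel is $C$. Hence $dd'=m$ and $z=e/C[d]$. Conversely, for $z=e/C[d]$ one has $\delta(e,z)=d$ and $\delta(z,x)=m/d$.
\end{proof}

\subsection{Curves with complex multiplication}

Let $F\subset\CC$ be an imaginary quadratic field, let $\OO_f$ be its order of conductor $f$, and put $P_f=\Pic(\OO_f)$. We refer to \cite[\S7]{Cox} for these groups. Through $\mathfrak a\mapsto\CC/\mathfrak a$, the curves with complex multiplication by $F$ form the set $\bigsqcup_fP_f$, which is one isogeny class. We write $f(a)=f$ for $a\in P_f$.

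For $g\mid f$, extension of ideals is a surjective homomorphism $\pi_g:P_f\to P_g$. The product of lattices induces the product
\[
ab=\pi_g(a)\pi_g(b)\in P_g,\qquad g=\gcd(f(a),f(b)).
\]

\begin{prop}[Shioda--Mitani {\cite[Proposition 4.5]{SM}}]\label{prop:SM}
For $a,b,c,d\in\bigsqcup_fP_f$, the Abelian surfaces $a\times b$ and $c\times d$ are isomorphic if and only if
\[
ab=cd\quad\text{and}\quad f(a)f(b)=f(c)f(d).
\]
\end{prop}

\section{Ring class groups and finite graphs}\label{sec:graphs}

\subsection{Some definable subgroups of a ring class group}

Let $N$ be a squarefree positive integer. Put
\[
e=\CC/\OO_1,\qquad u=\CC/\OO_N,\qquad\Omega=\bigsqcup_{f\mid N}P_f,\qquad G=P_N.
\]
For $f\mid N$ let $K_f$ be the kernel of $\pi_f:G\to P_f$, and let
\begin{equation}\label{eq:Hf}
H_f=\{x\in G\mid\exists y\in G:\ xy^{-1}\in K_1,\ y^4\in K_f\}.
\end{equation}
Since $G\to P_f$ is onto, $x$ lies in $H_f$ if and only if $\pi_1(x)$ lifts to an element of $P_f$ of order dividing $4$. In particular $H_f\subset H_1=\pi_1^{-1}(P_1[4])$.

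\begin{lem}\label{lem:definable}
The following are defined in $(\CC,R)$, with the parameters $e,u$, by formulas which do not depend on $F$ or $N$:\\
a) the set $\Omega$ and the relation $f(a)\mid f(b)$ on it;\\
b) the set $G$ and its group law;\\
c) the relation $x\in H_{f(a)}$ between $x\in G$ and $a\in\Omega$.
\end{lem}

\begin{proof}
\textbf{Proof of a).} Let $b\in\Omega$. We claim that
\[
D(e,b)=\bigsqcup_{g\mid f(b)}P_g.
\]
If $R(e,b,a,w)$ holds, then $a$ and $w$ are isogenous to $e$, and $f(a)f(w)=f(b)$ by Proposition \ref{prop:SM}. Conversely let $a\in P_g$ with $g\mid f(b)$. The integer $h=f(b)/g$ is prime to $g$. As $P_h\to P_1$ is onto, there is $w\in P_h$ with $aw=eb$ in $P_1$, and then $R(e,b,a,w)$ holds. This proves the claim. So $\Omega=D(e,u)$, and $f(a)\mid f(b)$ means $a\in D(e,b)$.

\textbf{Proof of b).} The set $G$ consists of the $x\in\Omega$ with $f(u)\mid f(x)$. Its neutral element is $u$. For $x,y,z\in G$ one has $xy=z$ if and only if $R(x,y,u,z)$.

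\textbf{Proof of c).} For $x\in G$ and $a\in P_f\subset\Omega$, the relation $R(x,a,u,a)$ means $\pi_f(x)a=a$, that is, $x\in K_f$. Taking $a=e$ gives $K_1$. Now use \eqref{eq:Hf}.
\end{proof}

\subsection{Lifting classes of order four}

Let $n\geq1$. Put $q_0=3$, and choose successively primes $q_1,\dots,q_n$ with
\[
q_i\equiv1\pmod{4q_0\cdots q_{i-1}}.
\]
By quadratic reciprocity, $\leg{q_i}{q_j}=1$ for all $i\neq j$. From now on
\[
\Delta=q_0q_1\cdots q_n,\qquad F=\QQ(\sqrt{-\Delta}).
\]
The discriminant of $F$ is $-\Delta$ and its units are $\pm1$. Let $\mathfrak q_i$ be the prime above $q_i$.

We use two facts from Gauss' genus theory, see \cite[\S\S3, 6]{Cox}. First, $P_1[2]$ is generated by the classes of the $\mathfrak q_i$. Second, there are characters $\psi_0,\dots,\psi_n$ of $P_1$, given by $\psi_j(\mathfrak a)=\leg{\mathrm N\mathfrak a}{q_j}$ for $\mathfrak a$ prime to $q_j$, whose product is trivial and whose common kernel is the subgroup of squares.

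Here $\psi_j(\mathfrak q_i)=1$ for $j\neq i$, hence also for $j=i$. There are therefore classes
\begin{equation}\label{eq:ci}
c_i\in P_1[4]\quad\text{with}\quad c_i^2=[\mathfrak q_i].
\end{equation}
Let us call a prime $p$ \emph{admissible} if $p\equiv1\pmod 4$ and $p$ splits in $F$.

\begin{lem}\label{lem:lift}
Let $p$ be admissible and let $c\in P_1[4]$. Write $c^2=[\mathfrak d]$, where $\mathfrak d$ is a product of some of the $\mathfrak q_i$, and let $d$ be the norm of $\mathfrak d$. Then $c$ lifts to an element of $P_p$ of order dividing $4$ if and only if $\leg dp=1$.
\end{lem}

\begin{proof}
The group $P_p$ is the group of fractional ideals of $\OO_1$ prime to $p$, modulo the principal ideals having a generator congruent to a rational integer modulo $p$. Since the units are $\pm1$, there is an exact sequence
\[
1\to T\to P_p\to P_1\to1,\qquad T=(\OO_1/p\OO_1)^*/\FF_p^*,
\]
in which the class $[\beta]\in T$ is sent to the class of the ideal $(\beta)$. Let $\mathfrak p$ be a prime above $p$. The map $[\beta]\mapsto\beta/\bar\beta\bmod\mathfrak p$ is an isomorphism $T\simeq\FF_p^*$.

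Choose an ideal $\mathfrak a$ prime to $p$ in the class $c$, and let $\tilde c$ be its class in $P_p$. We have $\mathfrak a^2=\beta\mathfrak d$ for some $\beta\in F^*$ prime to $p$. Thus $\mathfrak a^4=(d\beta^2)$ and $\tilde c^4=[\beta]^2$. The lifts of $c$ are the elements of $\tilde cT$, so one of them has order dividing $4$ if and only if $[\beta]^2\in T^4$.

The group $T$ is cyclic of order divisible by $4$, so this condition means $[\beta]\in T^2$. It holds if and only if $\beta/\bar\beta$ is a square modulo $\mathfrak p$, or equivalently $\beta\bar\beta$ is a square modulo $p$. Finally $\beta\bar\beta=(\mathrm N\mathfrak a)^2/d$.
\end{proof}

To an admissible prime $p$ we attach the vector
\[
v(p)=\left(\leg{q_1}p,\dots,\leg{q_n}p\right)\in\{\pm1\}^n.
\]

\begin{prop}\label{prop:vectors}
a) Every element of $\{\pm1\}^n$ is equal to $v(p)$ for some admissible prime $p$.\\
b) Let $p,p',r$ be admissible primes dividing $N$. Then $v(r)=v(p)v(p')$ if and only if
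\begin{equation}\label{eq:sum}
\forall x\in H_1:\quad x\in H_r\iff(x\in H_p\iff x\in H_{p'}).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Proof of a).} For a prime $p\equiv1\pmod4$ not dividing $\Delta$ one has $\leg{q_i}p=\leg p{q_i}$. Such a prime is admissible if and only if
\begin{equation}\label{eq:product}
\prod_{i=0}^n\leg{q_i}p=1.
\end{equation}
By the Chinese remainder theorem and Dirichlet's theorem, the $n+1$ symbols can be prescribed at will.

\textbf{Proof of b).} By Lemma \ref{lem:lift} and the surjectivity of $H_1\to P_1[4]$, condition \eqref{eq:sum} says that
\[
\leg dr=\leg dp\leg d{p'}
\]
for each integer $d$ attached to a class $c\in P_1[4]$. By \eqref{eq:ci} these integers include $q_1,\dots,q_n$, so \eqref{eq:sum} implies $v(r)=v(p)v(p')$. Conversely, if the displayed identity holds for $q_1,\dots,q_n$, then it holds for $q_0$ by \eqref{eq:product}, and hence for every positive divisor of $\Delta$.
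\end{proof}

\subsection{Construction of the graphs}

A graph is a non-empty set with a symmetric irreflexive relation. We need the following form of Trakhtenbrot's theorem, due to Lavrov (\cite{La}, see also \cite{Nies}).

\begin{thm}\label{thm:Lavrov}
Let $\Sigma$ be a set of sentences in the language of one binary relation. If $\Sigma$ contains all logically valid sentences, and every member of $\Sigma$ holds in every finite graph, then $\Sigma$ is undecidable.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $\Gamma$ be a graph on $\{1,\dots,n\}$, and let $F$ be the field constructed above for this $n$. Let $\varepsilon_i\in\{\pm1\}^n$ have the entry $-1$ in position $i$ only. By Proposition \ref{prop:vectors} a), we can choose an admissible prime $p_i$ for each vertex $i$, and an admissible prime $p_{ij}$ for each edge $\{i,j\}$, such that
\[
v(p_i)=\varepsilon_i,\qquad v(p_{ij})=\varepsilon_i\varepsilon_j.
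\]
These primes are distinct, because their vectors are. Let $N$ be the product of all of them and let $M=p_1\cdots p_n$. Our parameters are
\[
e=\CC/\OO_1,\qquad u=\CC/\OO_N,\qquad u'=\CC/\OO_M.
\]

The set $\Pi$ of elements of $\Omega$ of prime conductor is definable from the divisibility relation of Lemma \ref{lem:definable}. Let $V$ be the set of $a\in\Pi$ with $f(a)\mid f(u')$. Modulo equality of conductors, $V$ is the set $\{p_1,\dots,p_n\}$.

Declare $a,b\in V$ adjacent when $f(a)\neq f(b)$ and there is $c\in\Pi$ such that \eqref{eq:sum} holds for $p=f(a)$, $p'=f(b)$ and $r=f(c)$. By Proposition \ref{prop:vectors} b), for $i\neq j$ the vertices $p_i,p_j$ are adjacent if and only if $\varepsilon_i\varepsilon_j=v(r)$ for some prime $r\mid N$. This happens exactly when $\{i,j\}$ is an edge. We have thus interpreted $\Gamma$, and by Lemma \ref{lem:definable} the formulas used do not depend on $\Gamma$.

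The deduction of undecidability is standard. For a sentence $\varphi$ in the language of graphs, let $\varphi^*$ be the following sentence in the language of $R$: for all values of the three parameters, if our formulas define a non-empty set with an equivalence relation and a compatible binary relation, then the quotient satisfies $\varphi$. The map $\varphi\mapsto\varphi^*$ is computable. The set of those $\varphi$ for which $\varphi^*$ holds in $(\CC,R)$ satisfies both hypotheses of Theorem \ref{thm:Lavrov}. Hence the theory of $(\CC,R)$ is undecidable, and so is the theory of any expansion of it.
\end{proof}

\begin{rem}
All the curves used have complex multiplication. The same proof therefore applies to any subset of $\CC$ containing $\mathrm{CM}$, for instance $\overline\QQ$, with the relation induced by $R$.
\end{rem}

\subsection{The first case $n=2$}

One may take $(q_0,q_1,q_2)=(3,13,157)$, so that $F=\QQ(\sqrt{-6123})$. The following primes are admissible:
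\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$p$ & $89$ & $29$ & $73$\\
\hline
$v(p)$ & $(-1,1)$ & $(1,-1)$ & $(-1,-1)$\\
\hline
\end{tabular}
\end{center}
With $M=89\cdot29$, the choice $N=M$ gives two isolated vertices, and the choice $N=73M$ gives two vertices joined by an edge.

\section{Abelian threefolds and arithmetic}\label{sec:threefolds}

\subsection{Exchanging an elliptic factor}

Let $X$ be an Abelian surface isogenous to a product of two non-isogenous elliptic curves. It has exactly two elliptic subgroups $E$ and $Y$. The kernel $\Gamma$ of the sum map $E\times Y\to X$ is the graph of an isomorphism $\psi$ between finite subgroups of $E$ and $Y$. An \emph{anti-isometry} $E[N]\to Y[N]$ is an isomorphism which inverts the Weil pairing; such maps exist for every $N\geq1$.

\begin{lem}[see \cite{FK}]\label{lem:glue}
The surface $X$ has a principal polarization if and only if $\psi$ is an anti-isometry $E[N]\to Y[N]$ for some $N\geq1$.
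\end{lem}

\begin{proof}
Since $\Hom(E,Y)=0$, a principal polarization of $X$ pulls back to a product polarization, of degrees $a$ and $b$ on the two factors, with $ab=|\Gamma|$. Moreover $\Gamma$ is an isotropic subgroup of $E[a]\times Y[b]$. It embeds in both factors, so it is killed by $N=\gcd(a,b)$ and $|\Gamma|\leq N^2$. Hence $a=b=N$, and isotropy says that $\psi:E[N]\to Y[N]$ is an anti-isometry.

Conversely, the graph of an anti-isometry is maximal isotropic for the product polarization of degrees $(N,N)$. That polarization then descends to a principal one by \cite[\S23]{Mu}.
\end{proof}

We call $N$ the \emph{level} of $X$. For elliptic curves $e,x$ and $X\in\cA_2(\CC)$, let us define
\[
L_e(x,X)\iff\exists X'\in\cA_2(\CC):\quad X\times x\simeq X'\times e.
\]
The isomorphism is not required to respect the polarizations.

\begin{prop}\label{prop:exchange}
Let $e$ be an elliptic curve without complex multiplication and let $X\in\cA_2(\CC)$.\\
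a) If $\Hom(e,X)=0$, then $L_e(x,X)$ holds only for $x=e$.\\
b) Suppose that $X$ has elliptic subgroups $E$ and $Y$, with $E$ isogenous to $e$ and $Y$ not isogenous to $e$. Let $N$ be the level of $X$ and let $n=\delta(e,E)$. Let $x$ be isogenous to $e$ and put $m=\delta(e,x)$. Then $L_e(x,X)$ holds if and only if $\gcd(m,nN)=1$ and $m$ is a square modulo $N$.
\end{prop}

\begin{proof}
\textbf{Proof of a).} If $e$ is a direct factor of $X\times x$, then it is a direct factor of $x$.

\textbf{Proof of b).} We must decide whether some split injection $e\to X\times x$ has a principally polarizable cokernel.

Let $\alpha:e\to E$ and $\phi:e\to x$ be cyclic isogenies. The group $\Hom(e,X)$ is generated by $\alpha$. A homomorphism $X\to e$ vanishes on $Y$, so it is the same thing as a homomorphism $E\to e$ vanishing on $E[N]$, that is, a multiple of $N\hat\alpha$. Hence the composites of
\[
\iota=(a\alpha,b\phi):e\to X\times x\qquad(a,b\in\ZZ)
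\]
with the homomorphisms $X\times x\to e$ form the ideal of $\ZZ$ generated by $anN$ and $bm$. Thus $\iota$ is a split injection if and only if
\begin{equation}\label{eq:split}
\gcd(anN,bm)=1.
\end{equation}

Assume \eqref{eq:split}, and let $X'$ be the cokernel of $\iota$. The image of $\iota$ lies in $E\times x$. Let $E'=(E\times x)/\iota(e)$, and let $\gamma:E\to E'$ be the map induced by the inclusion of the first factor. Then
\[
X'=(E'\times Y)/\{(\gamma s,\psi s)\mid s\in E[N]\}.
\]
If $N=1$, then $X'$ is a product of elliptic curves and is principally polarizable.

Let $N>1$. Then $b\neq0$ by \eqref{eq:split}. Since $\iota$ is injective, the kernel of $\gamma$ is isomorphic to the kernel of $b\phi$. So $\gamma$ is an isogeny of degree $b^2m$, which is prime to $N$. It induces an isomorphism $E[N]\to E'[N]$ which raises the Weil pairing to the power $b^2m$. Therefore $E'$ and $Y$ are the two elliptic subgroups of $X'$, and they are glued by $\psi\gamma^{-1}$. By Lemma \ref{lem:glue}, $X'$ is principally polarizable if and only if
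\begin{equation}\label{eq:congruence}
b^2m\equiv1\pmod N.
\end{equation}

In all cases, $L_e(x,X)$ holds if and only if \eqref{eq:split} and \eqref{eq:congruence} have a common solution $(a,b)$. The two stated conditions are clearly necessary. If they hold, take $a=1$, and lift a solution $b$ of \eqref{eq:congruence} to an integer prime to $nN$.
\end{proof}

\subsection{A definable quadratic residue symbol}

We now work in $(\CC,+,\cdot,\Iso_3)$. The product maps $\cA_{g-1}\times\cA_1\to\cA_g$ are morphisms over $\QQ$, so $L_e(x,X)$ is a definable relation between $e$, $x$ and $X$. The next lemma shows that $R$ is definable too.

\begin{lem}\label{lem:down}
For $g\geq2$, the relations $\Iso_{g-1}$ and $R$ are definable without parameters in $(\CC,+,\cdot,\Iso_g)$.
\end{lem}

\begin{proof}
Two Abelian varieties $A,B$ are isomorphic if and only if $A\times E\simeq B\times E$ for every elliptic curve $E$. Indeed, if $E$ is not an isogeny factor of $A$ or of $B$, then any such isomorphism is diagonal. This defines $\Iso_{g-1}$. By induction $\Iso_2$ is definable, and it defines $R$ by Lemma \ref{lem:kummer}.
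\end{proof}

Let $e$ and $y$ be the curves with $j$-invariants $1/2$ and $1/3$. They have no complex multiplication, since singular moduli are algebraic integers. They are not isogenous, since $1/3$ is not integral over $\ZZ[1/2]$. Both are definable without parameters. Let $I$ be the isogeny class of $e$; we call $\delta(e,x)$ the \emph{degree} of $x\in I$.

For $x\in\CC$ put
\[
\At(x)=\{z\in D(e,x)\mid D(e,z)\text{ has exactly two elements}\}.
\]
If $x\notin I$, then $\At(x)=\{x\}$. If $x=e/C$ with $C$ cyclic, then by Lemma \ref{lem:nonCM} the elements of $\At(x)$ are the quotients of $e$ by the non-trivial Sylow subgroups of $C$. There is one for each prime factor of the degree of $x$. Conversely, curves of $I$ whose degrees are non-trivial powers of finitely many distinct primes form a set $\At(x)$: take for $C$ the sum of their kernels.

Write $u\perp v$ when $u\neq v$ and $u,v\in\At(x)$ for some $x$. This means that $u,v\in I$ and that their degrees are non-trivial powers of two distinct primes. It follows that $I$ is definable:
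\[
I=\{x\mid\forall u\in\At(x)\ \exists v\ u\perp v\}.
\]

Let $S(X,u)$ be the conjunction of the two conditions
\begin{gather}
\exists x\neq y\quad L_y(x,X),\label{eq:S1}\\
\forall v\ \bigl(v\perp u\ \Rightarrow\ \exists x\ (v\in\At(x)\text{ and }L_e(x,X))\bigr),\label{eq:S2}
\end{gather}
and let us define
\[
\Lambda(w,u)\iff\forall X\in\cA_2(\CC)\ \bigl(S(X,u)\Rightarrow L_e(w,X)\bigr).
\]

\begin{prop}\label{prop:symbol}
Let $u\in I$ have degree a non-trivial power of a prime $p$, and let $w\in I$ have prime degree $r\neq p$. Then $\Lambda(w,u)$ holds if and only if $r$ is a square in $\ZZ_p$.
\end{prop}

\begin{proof}
Suppose that $r$ is a square in $\ZZ_p$, and let $X$ satisfy $S(X,u)$. By Proposition \ref{prop:exchange} a), condition \eqref{eq:S1} gives $\Hom(y,X)\neq0$, and condition \eqref{eq:S2} gives $\Hom(e,X)\neq0$. Thus $X$ is isogenous to $e\times y$. Let $n$ and $N$ be as in Proposition \ref{prop:exchange} b).

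For a prime $\ell\neq p$, apply \eqref{eq:S2} to a curve $v\in I$ of degree $\ell$. We obtain a curve $x\in I$ of degree divisible by $\ell$ with $L_e(x,X)$, so $\ell\nmid nN$. Hence $nN$ is a power of $p$, possibly $1$. Then $r$ is prime to $nN$ and is a square modulo $N$, so $L_e(w,X)$ holds.

Conversely, suppose $\Lambda(w,u)$. For $k\geq1$ let $X_k$ be obtained by gluing $e$ and $y$ along an anti-isometry $e[p^k]\to y[p^k]$. We check $S(X_k,u)$ with Proposition \ref{prop:exchange} b), in which now $n=1$ and $N=p^k$.

For \eqref{eq:S1}, exchange the roles of $e$ and $y$, and take the quotient of $y$ by a cyclic group of order $p^k+1$. For \eqref{eq:S2}, let $v\perp u$ have degree $q$. Choose a positive integer $s$ prime to $q$ with $qs\equiv1\pmod{p^k}$, and take $x\in I$ of degree $qs$ with $v\in\At(x)$.

It follows that $L_e(w,X_k)$ holds. So $r$ is a square modulo $p^k$ for every $k$.
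\end{proof}

\begin{cor}\label{cor:patterns}
Let $x\in I$, let $S_1,\dots,S_k$ be subsets of $\At(x)$, and let $B\geq1$ be an integer. There is $z\in I$, of degree prime to $B$, such that $\At(z)$ consists of $k$ distinct curves $w_1,\dots,w_k$ with
\[
\{u\in\At(x)\mid\Lambda(w_i,u)\}=S_i\qquad(1\leq i\leq k).
\]
\end{cor}

\begin{proof}
Every group $\ZZ_p^*$ contains squares and non-squares, and being a square is a congruence condition modulo $p$, or modulo $8$ if $p=2$. By Dirichlet's theorem there are distinct primes $r_1,\dots,r_k$, dividing neither $B$ nor the degree of $x$, such that $r_i$ is a square exactly at those prime factors of the degree of $x$ which correspond to $S_i$. Take $z$ of degree $r_1\cdots r_k$ and apply Proposition \ref{prop:symbol}.
\end{proof}

\subsection{Interpretation of the integers}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Undecidability for $g\geq2$ follows from Theorem \ref{thm:main1} and Lemma \ref{lem:down}. By the same lemma, it is enough to interpret $(\NN,+,\cdot)$ for $g=3$. The map
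\[
\omega:I\to\NN,\qquad\omega(x)=|\At(x)|,
\]
is onto, with $\omega(e)=0$. We show that equality, addition and multiplication pull back to definable relations. Below, $x,x',x'',z,z',z''$ range over $I$.

\textbf{Equality.} Write $z\triangleright x$ when the restriction of $\Lambda$ to $\At(z)\times\At(x)$ is the graph of a bijection. We claim that $\omega(x)=\omega(x')$ if and only if
\[
\exists z,z',z'':\quad z\triangleright x,\quad z'\triangleright x',\quad z''\triangleright z,\quad z''\triangleright z'.
\]
The condition is clearly sufficient. Suppose $\omega(x)=\omega(x')$. Corollary \ref{cor:patterns}, applied to singletons, gives $z\triangleright x$ and $z'\triangleright x'$, with $z$ and $z'$ of coprime degrees. Then $\At(z)\sqcup\At(z')$ is the set $\At(\cdot)$ of a curve of $I$. Choose a bijection between $\At(z)$ and $\At(z')$, and apply Corollary \ref{cor:patterns} to the matched pairs. This gives $z''$.

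\textbf{Addition and multiplication.} Equality being definable, we may quantify over curves $z,z',z''$ with
\[
\omega(z)=\omega(x),\qquad\omega(z')=\omega(x'),\qquad\omega(z'')=\omega(x'').
\]
One has $\omega(x)+\omega(x')=\omega(x'')$ if and only if they can be chosen so that $\At(z'')$ is the disjoint union of $\At(z)$ and $\At(z')$.

One has $\omega(x)\omega(x')=\omega(x'')$ if and only if they can be chosen so that $\Lambda$ defines maps $\At(z'')\to\At(z)$ and $\At(z'')\to\At(z')$ which together give a bijection
\[
\At(z'')\to\At(z)\times\At(z').
\]
In both cases sufficiency is clear. For necessity take $z,z'$ of coprime degrees; for the product, apply Corollary \ref{cor:patterns} to all the pairs $\{u,u'\}$ with $u\in\At(z)$ and $u'\in\At(z')$.

Since $e$ and $y$ are definable, no parameters are needed. So true arithmetic is many-one reducible to our theory.

\textbf{The reverse reduction.} Let $k\subset\CC$ be an algebraically closed subfield of countably infinite transcendence degree. The relation $\Iso_g$ is invariant under $\operatorname{Aut}(\CC)$. Given a finite subset of $k$, any complex number can be moved into $k$ by an automorphism fixing that subset pointwise. By the Tarski--Vaught test, $k$ is an elementary substructure of $(\CC,+,\cdot,\Iso_g)$.

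The field $k$ has a computable presentation, in which $\Iso_g$ is computably enumerable. To see this, fix a projectively embedded family of principally polarized Abelian varieties over a $\QQ$-scheme of finite type which maps onto $\cA_g$. Given two points of $\cA_g(k)$, search for fibers above them and for mutually inverse $k$-morphisms between these fibers. The search succeeds exactly when the two Abelian varieties are isomorphic over $k$, or equivalently over $\CC$. Hence $(k,+,\cdot,\Iso_g)$ is definable in $(\NN,+,\cdot)$, and its theory is many-one reducible to true arithmetic.
\end{proof}

\subsection{Consequences for the field $\CC(t)$}

\begin{proof}[Proof of Corollary \ref{cor:main3}]
The constants are defined in $\CC(t)$ by the formula $\exists b\ (a^3+b^3=1)$. By Lemma \ref{lem:down}, under either hypothesis $R$ is definable with parameters. By Theorem \ref{thm:main1}, fixed formulas of the language of rings then interpret every finite graph in $\CC(t)$, with parameters. The last paragraph of the proof of Theorem \ref{thm:main1} applies, with the universal quantifiers extended to the parameters that define $R$.
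\end{proof}

\begin{rem}
For each fixed $N$, Dembner and Franklin \cite{DF} define in $\CC(t)$ the action on $N$-torsion of the homomorphisms between elliptic curves. One can therefore express in $\CC(t)$ that there is an isogeny $E_1\times E_2\to E_3\times E_4$ of degree prime to $N$. This condition does not see the class groups of Section \ref{sec:graphs}, because any two curves of the same $P_f$ are related by an isogeny of degree prime to $N$. What is missing for Corollary \ref{cor:main3} is a formula saying that there is such an isogeny of degree one.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ca} Cameron P.J., The random graph, in: The mathematics of Paul Erd\H{o}s II, Springer, 1997, 333--351.

\bibitem{CFTY} Conant G., Freitag J., Terry C., Ye J., Progress on the stable fields conjecture, arXiv:2611.31356.

\bibitem{Cox} Cox D.A., Primes of the form $x^2+ny^2$, Wiley, 1989.

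\bibitem{DF} Dembner S., Franklin C., $\CC(t)$ has the strict order property, arXiv:2611.30227.

\bibitem{FK} Frey G., Kani E., Curves of genus 2 covering elliptic curves and an arithmetical application, in: Arithmetic algebraic geometry (Texel, 1989), Progr. Math. 89, Birkh\"auser, 1991, 153--176.

\bibitem{HLOY} Hosono S., Lian B.H., Oguiso K., Yau S.-T., Kummer structures on a K3 surface: an old question of T. Shioda, Duke Math. J. 120 (2003), 635--647.

\bibitem{La} Lavrov I.A., Effective inseparability of the sets of identically true formulae and finitely refutable formulae for certain elementary theories, Algebra i Logika 2 (1963), 5--18.

\bibitem{Mu} Mumford D., Abelian varieties, Oxford University Press, 1970.

\bibitem{Nies} Nies A., Undecidable fragments of elementary theories, Algebra Universalis 35 (1996), 8--33.

\bibitem{Ni1} Nikulin V.V., On Kummer surfaces, Math. USSR Izv. 9 (1975), 261--275.

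\bibitem{Ni2} Nikulin V.V., Integral symmetric bilinear forms and some of their applications, Math. USSR Izv. 14 (1980), 103--167.

\bibitem{Po} Poonen B., The Grothendieck ring of varieties is not a domain, Math. Res. Lett. 9 (2002), 493--497.

\bibitem{RR} R\'edei L., Reichardt H., Die Anzahl der durch 4 teilbaren Invarianten der Klassengruppe eines beliebigen quadratischen Zahlk\"orpers, J. Reine Angew. Math. 170 (1934), 69--74.

\bibitem{Sc} Scanlon T., Decidability of some complicated structures definable in $\CC(t)$, J. Symbolic Logic (2026), doi:10.1017/jsl.2026.10279; arXiv:2508.17485.

\bibitem{Sh} Shioda T., The period map of Abelian surfaces, J. Fac. Sci. Univ. Tokyo Sect. IA 25 (1978), 47--59.

\bibitem{SM} Shioda T., Mitani N., Singular abelian surfaces and binary quadratic forms, in: Classification of algebraic varieties and compact complex manifolds, Lecture Notes in Math. 412, Springer, 1974, 259--287.

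\end{thebibliography}
\end{document}
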